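\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\bs}{\backslash}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}

\newtheorem{theostar}{Theorem}
\renewcommand*{\thetheostar}{\Alph{theostar}}
\newtheorem{lem}{Lemma}[section]
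\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title{On the thin part of congruence three--orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Raimbault's theorem that maximal arithmetic and congruence hyperbolic three--orbifolds over quadratic or cubic fields converge to $\HH^3$ in the sense of Benjamini--Schramm, with a power saving for the volume of the thin part. The proof works for fields of any fixed degree, needs no hypothesis on class groups, and is explicit in the radius.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a lattice in $G=\SL_2(\CC)$ and let $M=\Gamma\bs\HH^3$, an orbifold which may have cusps and singular points. We are going to compare $\vol M$ with the following local data:
\begin{itemize}
\item the injectivity radius at the image of a point $x\in\HH^3$,
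\[
\inj_x(M)=\tfrac12\min\{d(x,\gamma x):\ \gamma\in\Gamma,\ \gamma\ne\pm1\},
\]
and the $R$-thin part $M_{\le R}$, on which this radius is at most $R$;
\item the subgroup $\Gamma(x,L)$ generated by the $\gamma\in\Gamma$ with $d(x,\gamma x)\le L$.
\end{itemize}
Following \cite{7S}, a sequence $M_n$ is called Benjamini--Schramm (BS) convergent to $\HH^3$ when $\vol (M_n)_{\le R}/\vol M_n\to0$ for each $R>0$.

\subsection{Convergence of congruence orbifolds}

\subsubsection{Congruence lattices}\label{defs}

Let $F\subset\CC$ be a non-real number field with exactly one complex place, and $A\subset M_2(\CC)$ a quaternion algebra over $F$ which is ramified at every real place. For a maximal order $\sA$ of $A$ we write $\sA^1$ for its group of elements of reduced norm one, and $\sA^1(N)$ for the subgroup of those congruent to $1$ modulo $N\sA$.

A lattice in $G$ is \emph{arithmetic} if it is commensurable to such an $\sA^1$, and $F$ is then its invariant trace field. It is a \emph{congruence} lattice if it contains $\sA^1(N)$ for some integer $N\ge1$.\footnote{This includes the arithmetic lattices in $A^1$ which are closed for the finite adelic topology, which is the definition in \cite{Rai}. Indeed such a lattice meets $\sA^1$ in a closed subgroup of finite index, hence in an open one.} Any two orders of $A$ are commensurable, so this condition does not depend on the choice of $\sA$. Maximal arithmetic lattices are congruence (see \ref{facts}).

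\subsubsection{The main result}

\begin{theostar}\label{main}
There is an absolute constant $C$, and for each $r\ge2$ a $\delta>0$, with the following property. Let $\Gamma$ be a maximal arithmetic or congruence lattice in $\SL_2(\CC)$ whose invariant trace field has degree $r$, and let $M=\Gamma\bs\HH^3$. Then for all $R>0$
\[
\vol M_{\le R}\le C e^{R/2}(\vol M)^{1-\delta}.
\]
In particular, pairwise non-conjugate lattices of this kind with bounded $r$ give a sequence of orbifolds which is BS-convergent to $\HH^3$.
\end{theostar}

The cases $r=2,3$ contain the main theorem of J.~Raimbault's paper \cite[Theorem A]{Rai}. There the dependence on $R$ is not explicit, and for cubic fields the lattices are either derived from a quaternion algebra or subject to a bound on the $2$-torsion of the class group. We make no attempt to get a good value of $\delta$; ours is much smaller than the $1/3-\varepsilon$ obtained in \cite{Rai} for the special case of Bianchi groups.

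\subsubsection{Earlier proofs}

Raimbault counts closed geodesics and flats for $\SL_2(\so_F)$ by quantitative reduction theory and class number estimates. He transfers the count to other lattices by a Jacquet--Langlands comparison of length spectra, and treats cusps and singular loci separately.

For torsion-free congruence lattices of any degree, M.~Fr\k{a}czyk \cite{Fra} obtained the exponent $11/12$. He uses the adelic trace formula and bounds for $p$-adic characters and orbital integrals, and refers to \cite{Rai} for the non-uniform case. Fr\k{a}czyk and Raimbault \cite{FR} deduced from these estimates that convergence also holds in the presence of torsion, without a rate. Fr\k{a}czyk, S.~Hurtado and Raimbault \cite{FHR2} extended the trace formula method to all semisimple groups, again without a rate when the degree is bounded.

\subsection{Zariski density and the thin part}

Our proof counts no conjugacy classes, and it deals with maximal and congruence lattices, uniform or not, in a single argument. It consists of the two results below. The Zariski topology is always that of $G$ as a \emph{real} algebraic group.

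\begin{theostar}\label{geom}
There is an absolute constant $C$ such that the following holds. Let $\Gamma$ be any lattice in $G$ and $L>0$. If none of the groups $\Gamma(x,L)$, $x\in\HH^3$, is Zariski-dense, then for all $R>0$
\[
\vol M_{\le R}\le Ce^{R/2-L/24}\vol M.
\]
\end{theostar}

\begin{theostar}\label{arith}
For each $r\ge 2$ there is a $c>0$ such that the following holds. Let $\Gamma$ be a congruence lattice whose invariant trace field has degree $r$. If $L\ge1$ and $\Gamma(x,L)$ is Zariski-dense for some $x\in\HH^3$, then $\vol M\le e^{cL}$.
\end{theostar}

Theorem \ref{geom} comes from averaging over a large sphere and looking at the entries of a $2\times2$ matrix. For Theorem \ref{arith} we use the traces of a few short words to build one integer $q\le e^{O(L)}$, which controls the discriminant of $F$, the ramification of $A$ and the level of $\Gamma$. Only an upper bound for the covolume is needed, so we are free to pass to the subgroup $\Gamma\cap\sA^1$. This is why class groups do not appear.

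\subsection{Related arguments}

The scheme of the proof is an effective form of an argument in \cite[Section 5]{7S}, where strong approximation and Borel density for invariant random subgroups give BS-convergence for congruence subgroups of a fixed lattice. Bounding the thin part by means of a Margulis lemma with a large constant is the method of \cite{FHR1} for fields of large degree.

The closest earlier result to Theorem \ref{arith} is the strong arithmetic Margulis lemma of M.~Belolipetsky and Hurtado \cite[Corollary 1.6]{BH}, deduced from their height gap theorem. The principle that short Zariski-dense generators bound the covolume is already there, and we give a direct proof of the form we need.

Proposition \ref{level} is an effective case of strong approximation for Zariski-dense subgroups \cite{Wei}; see \cite{Bre} for prime moduli and \cite{FL} for related results at arbitrary level. Lemma \ref{good} follows the arguments of J.-P.~Serre and K.~Ribet on images of Galois representations \cite{Ser,Rib}. Lemma \ref{verythin} is an elementary case of the effective Kazhdan--Margulis theorem \cite{GLM}, and Lemma \ref{escape} is an instance of escape from subvarieties \cite{EMO}.

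None of these results is used below. We quote only classical facts, which are stated where they are needed.

\subsection{Outline}

Section \ref{s:geom} proves Theorem \ref{geom}. In Section \ref{s:level} we bound the level of a congruence closure, and in Section \ref{s:end} we deduce Theorems \ref{arith} and \ref{main}. Adding $-1$ to $\Gamma$ affects neither $M$ nor the Zariski density of $\Gamma(x,L)$, so we assume throughout that $-1\in\Gamma$.


\section{The thin part of a finite--volume orbifold}\label{s:geom}

In this section $\Gamma$ is any lattice in $G$ and all implied constants are absolute. Let $o\in\HH^3$ be the point fixed by $\SU(2)$ and $\|\cdot\|$ the operator norm. For $g\in G$ we have $\|g^{-1}\|=\|g\|$ and $d(o,go)=2\log\|g\|$.

\subsection{Elements close to the identity}

For $x=go$ put $|\gamma|_x=\|g^{-1}\gamma g-1\|$. This does not depend on the choice of $g$, and $|\gamma|_{x'}\le e^{d(x,x')}|\gamma|_x$. The function $\psi(x)=\min\{|\gamma|_x:\gamma\in\Gamma,\ \gamma\ne1\}$ descends to $M$.

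\begin{lem}\label{verythin}
For all $s>0$ we have $\vol\{x\in M:\psi(x)\le s\}\ll s^2\vol M$.
\end{lem}

\begin{proof}
By the Zassenhaus lemma \cite[Theorem 8.16]{Rag} there is an absolute $s_0\in(0,1)$ such that, for every $x$, the $\gamma\in\Gamma$ with $|\gamma|_x\le s_0$ lie in a connected nilpotent subgroup of $G$. Such a subgroup is conjugate into the diagonal or the upper unipotent group. Hence the nontrivial ones among these $\gamma$ all have the same fixed set in $\PP^1(\CC)$.

We may assume $s\le s_0$; put $t=\log(s_0/s)$. For $\alpha\subset\PP^1(\CC)$ of cardinality $1$ or $2$, let $Z_\alpha$ be the set of $x\in\HH^3$ such that $|\gamma|_x\le s$ for some $\gamma\in\Gamma$ with fixed set $\alpha$. These sets cover $\{\psi\le s\}$, and by the above their $t$-neighbourhoods $Z'_\alpha$ are pairwise disjoint.

At a point $x=(z,y)$ of upper half-space, $|\gamma|_x$ is an increasing function of $|z|/y$ if $\gamma$ is diagonal, and is proportional to $1/y$ if $\gamma$ is upper unipotent. So a nonempty $Z_\alpha$ is a tube around a geodesic or a horoball, preserved by the stabiliser $\Gamma_\alpha$ of $\alpha$. Modulo $\Gamma_\alpha$, the volume of the tube of radius $\rho$ is proportional to $\sinh^2\rho$, and that of the horoball of height $y$ to $y^{-2}$. In both cases
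\[
\vol(\Gamma_\alpha\bs Z_\alpha)\le e^{-2t}\vol(\Gamma_\alpha\bs Z'_\alpha).
\]
Summing over the $\Gamma$-orbits of the $\alpha$ gives the bound $(s/s_0)^2\vol M$.
\end{proof}

\subsection{Subgroups which are not Zariski-dense}

\begin{lem}\label{circle}
A discrete subgroup $H$ of $G$ which is not Zariski-dense preserves a nonempty set $\Sigma\subset\PP^1(\CC)$ which is a circle or has at most $60$ points.
\end{lem}

\begin{proof}
If $H$ is finite then its image in $\PSL_2(\CC)$ is cyclic or dihedral, and preserves a pair of points, or else has order at most $60$. If $H$ is infinite then the Lie algebra $\frh$ of its Zariski closure is a nonzero proper real subalgebra of $\mathfrak{sl}_2(\CC)$, normalised by $H$. Such an algebra is solvable or conjugate to $\mathfrak{sl}_2(\RR)$ or $\mathfrak{su}(2)$. In the first case $H$ permutes the one or two common eigenlines of $\frh$. In the second it preserves a circle. The third is impossible, since $\mathfrak{su}(2)$ has compact normaliser.
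\end{proof}

\subsection{Proof of Theorem \ref{geom}}

We give $\PP^1(\CC)$ its $\SU(2)$-invariant probability measure and the chordal metric, for which the lines through unit vectors $u,u'$ are at distance $|\det(u,u')|$. The $s$-neighbourhood of a point has measure $\ll s^2$, and that of a circle has measure $\ll s$. Put
\[
B=e^R,\qquad T=e^{L/2-R},\qquad s=e^{R/2-L/24},\qquad\text{so that}\quad T=B^5s^{-12}.
\]
We may assume $s<1$, and then $T\ge1/s$.

Let $\theta=\operatorname{diag}(T^{1/2},T^{-1/2})$. For $g\in G$ let $p(g)$ be the probability, for a Haar-random $k\in\SU(2)$, that the point $gk\theta o$ projects into $M_{\le R}$. If $\mu$ is the right-invariant probability measure on $\Gamma\bs G$, Fubini's theorem gives
\[
\frac{\vol M_{\le R}}{\vol M}=\int_{\Gamma\bs G}p(g)\,d\mu(g).
\]
By Lemma \ref{verythin} it suffices to prove that $p(g)\ll s$ whenever $\psi(go)>s$. After conjugating $\Gamma$ we may take $g=1$, so that
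\begin{equation}\label{sep}
\|\gamma-1\|>s\quad\text{for all }\gamma\in\Gamma\setminus\{1\}.
\end{equation}
Let $\Sigma$ be given by Lemma \ref{circle} for $\Gamma(o,L)$. The $k$ such that $k\infty$ is within $s$ of $\Sigma$ have measure $\ll s$, and we discard them. For the others, $k^{-1}\Sigma$ lies in the disc $|z|\le1/s$.

\subsubsection{Only few elements can contribute}

Suppose that $k\theta o$ projects into $M_{\le R}$. Then some $\gamma\in\Gamma\setminus\{\pm1\}$ satisfies $\|\theta^{-1}k^{-1}\gamma k\theta\|\le B$, whence
\begin{equation}\label{entries}
k^{-1}\gamma k=\begin{pmatrix}a&b\\c&d\end{pmatrix}\quad\text{with}\quad |a|,|d|\le B,\quad |c|\le B/T.
\end{equation}
Also $\|\gamma\|\le BT=e^{L/2}$, so $\gamma$ belongs to $\Gamma(o,L)$ and preserves $\Sigma$. Take any $z\in k^{-1}\Sigma$. Its image $w=(az+b)/(cz+d)$ is again in $k^{-1}\Sigma$, and therefore
\[
|b|=|czw+dw-az|\le\frac{B}{Ts^2}+\frac{2B}{s}\le\frac{3B}s.
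\]
Thus in fact $\|\gamma\|\le 6B/s$.

The set $\Omega=\{h\in G:\|h-1\|\le s/3\}$ has Haar measure $\gg s^6$, and by \eqref{sep} its translates $\gamma\Omega$, $\gamma\in\Gamma$, are disjoint. The set $\{h\in G:\|h\|\le X\}$ has measure $\ll X^4$. Hence there are $\ll B^4s^{-10}$ elements $\gamma\in\Gamma$ with $\|\gamma\|\le6B/s$.

\subsubsection{The contribution of one element}

Fix $\gamma\in\Gamma\setminus\{\pm1\}$ and write $\gamma=\lambda+\gamma_0$, with $\lambda$ scalar and $\tr\gamma_0=0$. Since $|\lambda^2-1|=|\det\gamma_0|\le\|\gamma_0\|^2$, one of $\pm\gamma$ is within $2\|\gamma_0\|$ of $1$. So $\|\gamma_0\|>s/2$ by \eqref{sep}.

The entry $c$ in \eqref{entries} is the value at the first column of $k$ of the quadratic form $Q(u)=\det(u,\gamma_0u)$, whose largest coefficient is $\gg\|\gamma_0\|\gg s$. Factor it as
\[
Q(u)=\kappa\det(u,u_1)\det(u,u_2)
\]
with unit vectors $u_1,u_2$; then $|\kappa|\gg s$. The inequality $|c|\le B/T$ therefore puts $k\infty$ at distance $\ll(B/(sT))^{1/2}$ from one of the two points defined by $u_1,u_2$. This has probability $\ll B/(sT)$.

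Summing over $\gamma$ we obtain
\[
p(1)\ll s+B^4s^{-10}\cdot\frac{B}{sT}=2s,
\]
which proves Theorem \ref{geom}.\qed


\section{The level of a congruence closure}\label{s:level}

\subsection{Notation and statement}

Let $F,A,\sA$ be as in \ref{defs}, let $r\ge2$ be the degree of $F$ and $D_F$ the absolute value of its discriminant. Let $\frg$ be the $\so_F$-module of elements of trace zero in $\sA$. The group $\sA^1$ acts on it by conjugation, denoted $\Ad$, and $\tr\Ad\gamma=(\tr\gamma)^2-1$.

For a finite place $v$ we write $\frp_v$ for its prime ideal, $f_v$ for its residue field, and $\so_v,\sA_v,\frg_v$ for the completions. Put $K_v=\sA_v^1$ and $K=\prod_vK_v$, and let $K_v(m)$, $K(m)$ be the kernels of reduction modulo an integer $m$. The local structure is as follows \cite[Chapter 6]{MR}.
\begin{itemize}
\item If $A$ splits at $v$ then $\sA_v\cong M_2(\so_v)$, and reduction gives a morphism $\pi_v:K_v\to\PSL_2(f_v)$ with prosolvable kernel.
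\item If $A$ ramifies at $v$ then the quotient of $\sA_v$ by its maximal ideal is the quadratic extension of $f_v$, and $K_v$ is prosolvable.
\end{itemize}
In both cases $\tr\sA_v=\so_v$. If $1+mY\in K_v(m)$ then $\tr Y=-m\nrd Y$, so that $Y\in\frg_v+m\sA_v$. Hence for $m'$ dividing $m$ we have an injective morphism, compatible with conjugation,
\begin{equation}\label{log}
K_v(m)/K_v(mm')\longrightarrow\frg_v/m'\frg_v,\qquad 1+mY\longmapsto Y.
\end{equation}
Finally, put $\nu=((2r+1)!)^2$.

\begin{prop}\label{level}
Let $\Lambda$ be a subgroup of $\sA^1$ containing $-1$, and $q$ a positive multiple of $D_F$. Suppose that:
\begin{itemize}
\item[(i)] the $\ZZ$-span of $\Ad\Lambda$ contains $q\End_{\so_F}(\frg)$;
\item[(ii)] there are $a,b\in\sA^1(\nu)$, both $60$th powers of elements of $\Lambda$, such that $\tau=\tr[a,b]-2$ divides $q$ in $\so_F$.
\end{itemize}
Then the closure $U$ of $\Lambda$ in $K$ contains $K(N)$ for some $N\le q^{28r+7}$.
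\end{prop}

We keep these hypotheses for the rest of the section. As $\frg$ is locally free, (i) has the following two consequences, which are all that we use of it.
\begin{itemize}
\item[(T)] The $\ZZ$-span of the numbers $\tr\Ad\gamma$, $\gamma\in\Lambda$, contains $q\so_F$.
\item[(S)] If $Y\in\frg$ and $I$ is the smallest ideal with $Y\in I\frg$, then the $\ZZ$-span of the $\Lambda$-conjugates of $Y$ contains $qI\frg$.
\end{itemize}

\subsection{Local preliminaries}

\subsubsection{Powers}

The first lemma is the usual ``lifting of the exponent''.

\begin{lem}\label{powers}
Let $v$ lie above the prime $p$ and let $u\in K_v$. Suppose either that $u\in K_v(p^2)$, or that $p>2r+1$ and $\tr u\equiv2\pmod{\frp_v}$. Then $u^m-1\in m(u-1)\sA_v^\times$ for all $m\ge1$.
\end{lem}

\begin{proof}
The hypothesis passes to powers of $u$, so we may take $m$ prime. The element $x=u-1$ satisfies $x^2=(\tr u-2)u\in\frp_v\sA_v$, so it is topologically nilpotent. We have $u^m-1=x\sum_{j=1}^m\binom mjx^{j-1}$. If $m\ne p$, both $m$ and the sum are units.

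If $m=p$, the sum is $p(1+xy+x^{p-1}/p)$ with $y\in\ZZ[x]$, and it is enough to see that $x^{p-1}/p$ is a topologically nilpotent element of $\sA_v$. This is clear when $x\in p^2\sA_v$. In the other case it follows from $x^{2r}\in\frp_v^r\sA_v\subset p\sA_v$ and $p-1>2r$.
\end{proof}

\subsubsection{Reduction modulo a prime}

We need two classical theorems on finite groups.
\begin{itemize}
\item (Dickson, see \cite[Theorem 2.47]{DDT}.) A finite subgroup of $\PGL_2(\overline{\mathbb F}_p)$ is triangularisable, or dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$, or conjugate to $\PSL_2(f)$ or $\PGL_2(f)$ for a finite field $f\subset\overline{\mathbb F}_p$.
\item (Schreier--van der Waerden \cite{SW}.) If $f,f'$ are finite fields and $|f|>5$, every isomorphism $\PSL_2(f')\to\PSL_2(f)$ is given by a field isomorphism followed by a conjugation in $\PGL_2(f)$.
\end{itemize}

\begin{lem}\label{modp}
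Let $v$ lie above $p$, with $v\nmid\tau$. Then $p>2r+1$, the algebra $A$ splits at $v$, and some element of $\Lambda$ is a nontrivial unipotent modulo $\frp_v$. If moreover $v\nmid q$ then $\pi_v(\Lambda)=\PSL_2(f_v)$.
\end{lem}

\begin{proof}
We have $p>2r+1$ because $\nu$ divides $\tau$. At a ramified place every commutator is $1$ modulo the maximal ideal, and so has trace $2$ modulo $\frp_v$. Hence $A$ splits at $v$.

If $\pi_v(\Lambda)$ were triangularisable then $[a,b]$ would be unipotent modulo $\frp_v$. If it were dihedral, $A_4$, $S_4$ or $A_5$, then its $60$th powers would lie in one cyclic subgroup, so $a,b$ would commute modulo $\frp_v$. Both contradict $v\nmid\tau$. So $\pi_v(\Lambda)$ is conjugate to some $\PSL_2(f)$ or $\PGL_2(f)$. In particular it has an element of order $p$, and as $-1\in\Lambda$ this gives the required unipotent.

The values of $\tr\Ad$ on $\Lambda$ reduce to elements of $f$. If $v\nmid q$, then (T) gives $f\supset f_v$, and $\pi_v(\Lambda)=\PSL_2(f_v)$ by comparing orders.
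\end{proof}

\subsection{Places not dividing $q$}

\begin{lem}\label{good}
If $v\nmid q$ then $U$ contains the factor $K_v$ of $K$.
\end{lem}

\begin{proof}
The prime $p$ below $v$ is at least $7$ and is unramified in $F$. By Lemma \ref{modp}, $\pi_v$ maps $U$ onto the nonabelian simple group $S=\PSL_2(f_v)$. For $w\ne v$ let $U^w$ be the kernel of the projection $U\to K_w$. We claim that $\pi_v(U^w)=S$.

If not, this normal subgroup is trivial, and $\pi_v$ factors through the image of $U$ in $K_w$. Prosolvable normal subgroups of this image map trivially to $S$. So $A$ splits at $w$, and $\pi_v=\phi\circ\pi_w$ on $U$ for a surjection $\phi:\pi_w(U)\to S$. Since $|S|>60$, Dickson's list shows that $S\cong\PSL_2(f)$ with $f$ of the same characteristic as $f_w$. By Schreier--van der Waerden, $w$ lies above $p$. Then $w\nmid q$, so $\pi_w(U)=\PSL_2(f_w)$ and $\phi$ is an isomorphism. By the same theorem there is a field isomorphism $\sigma:f_w\to f_v$ such that
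\[
t\bmod\frp_v=\sigma(t\bmod\frp_w)
\]
for all $t=\tr\Ad\gamma$, $\gamma\in\Lambda$. By (T) this holds for all $t\in q\so_F$. That is absurd, because $q\so_F$ maps onto $f_v\times f_w$, and the claim follows.

If two normal subgroups of $U$ map onto $S$ then so does their intersection, since it contains their commutator and $S$ is perfect. By induction and compactness, $V=U\cap K_v=\bigcap_{w\ne v}U^w$ maps onto $S$. It also maps onto $\SL_2(f_v)$, since any lift of an involution of $S$ has square $-1$.

Choose $u\in V$ which is a nontrivial unipotent modulo $p$. By Lemma \ref{powers}, for each $j\ge1$ the element $u^{p^j}$ lies in $K_v(p^j)$ and not in $K_v(p^{j+1})$. So the image of $V\cap K_v(p^j)$ in $\frg_v/p\frg_v$ under \eqref{log} is a nonzero $\Lambda$-invariant subgroup, and by (S) it is everything. Hence the closed subgroup $V$ is dense in $K_v$.
\end{proof}

\subsection{Places dividing $q$}

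We now finish the proof of Proposition \ref{level}. A subscript $q$ will denote a product over the places dividing $q$. By Lemma \ref{good} we have $U=U_q\times\prod_{v\nmid q}K_v$, where $U_q$ is the closure of $\Lambda$ in $K_q$. Put
\[
n=q\cdot|(\sA/q\sA)^\times|\le q^{4r+1}.
\]
We will show that $U_q\supset K_q(n^7)$, so that $N=n^7$ works. Let $W$ be the image of $U_q\cap K_q(n^4)$ in $\frg_q/n^4\frg_q$ under \eqref{log}. It is a $\Lambda$-invariant subgroup.

Fix $v\mid q$. There is a $u\in\Lambda$ which satisfies the hypothesis of Lemma \ref{powers} at $v$ and has $u-1\notin q\sA_v$:
\begin{itemize}
\item If $v\nmid\tau$, take the element given by Lemma \ref{modp}.
\item If $v\mid\tau$, take $u=[a,b]$. It is $1$ modulo $\nu$ and has trace $2$ modulo $\frp_v$, so one of the two cases of Lemma \ref{powers} applies. Moreover $\nrd(u-1)=-\tau$ divides $q$, so it is not in $q^2\so_v$.
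\end{itemize}
We have $u^n\equiv1\pmod q$. For each prime $p\mid q$, taking a $p$th power improves such a congruence by a factor $p$. Hence $u^{n^5}=1+n^4Y$ with $Y\in\sA_q$. By Lemma \ref{powers} the component $Y_v$ lies in $n(u-1)\sA_v^\times$, and therefore not in $n^2\sA_v$.

Thus $W$ has an element whose $v$-component is not divisible by $n^2$. Applying (S) to a lift of this element to $\frg$, we see that $W$ contains $n^3\frg_v/n^4\frg_v$. As this holds for every $v\mid q$, we have proved the case $j=7$ of the following assertion:
\begin{quote}
for all $Y\in\frg_q$, some element of $U_q$ is congruent to $1+n^jY$ modulo $n^{j+1}$.
\end{quote}
Taking $n$th powers passes from $j$ to $j+1$, so it holds for all $j\ge7$. In view of \eqref{log}, $U_q\cap K_q(n^j)$ then maps onto $K_q(n^j)/K_q(n^{j+1})$ for all $j\ge7$. Since $U_q$ is closed, it contains $K_q(n^7)$.\qed


\section{Proof of Theorems \ref{main} and \ref{arith}}\label{s:end}

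\subsection{Arithmetic lattices}\label{facts}

We use the following standard facts, where $\Gamma$ is an arithmetic lattice in the commensurability class defined by $A$.
\begin{itemize}
\item[(a)] The maximal order $\sA$ can be chosen so that $\gamma^2\in\sA^1$ for all $\gamma\in\Gamma$ \cite[Section 8.3]{MR}.
\item[(b)] With the product taken over the finite places where $A$ ramifies, we have \cite[Section 11.1]{MR}
\[
\vol(\sA^1\bs\HH^3)=(4\pi^2)^{1-r}\zeta_F(2)\,D_F^{3/2}\prod_v(|f_v|-1).
\]
\item[(c)] If $\Gamma$ is maximal then it contains the norm-one group of an Eichler order of $A$ \cite[Section 11.4]{MR}, so it is a congruence lattice.
\item[(d)] There are only finitely many conjugacy classes of arithmetic lattices with covolume below a given bound \cite{Bor}.
\end{itemize}

\subsection{Short words in general position}

\begin{lem}\label{escape}
For each $m\ge1$ there is an $\ell$ with the following property. Suppose that $S\subset G$ is symmetric, contains $1$ and generates a Zariski-dense subgroup. Then there are $g,h\in S^\ell$ such that $a=g^m$ and $b=h^m$ satisfy:
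\begin{enumerate}
\item $\tr[a,b]\ne2$;
\item $\tr\Ad a\notin\RR$;
\item $\Ad a$ and $\Ad b$ generate the $\CC$-algebra $\End_\CC(\mathfrak{sl}_2(\CC))$.
\end{enumerate}
\end{lem}

\begin{proof}
Each condition defines a Zariski-open set of pairs $(g,h)$ in the irreducible real variety $G\times G$. These sets are nonempty. For (2) take a suitable diagonal $g$. For (1) and (3) take the two standard unipotent matrices, using Burnside's theorem for (3). So there is a nonzero real polynomial function $P$ on $G\times G$, depending only on $m$, such that all three conditions hold wherever $P\ne0$.

Let $\ell$ be the dimension of the space of polynomial functions of degree at most $\deg P$, and $E_j$ the subspace spanned by the right translates of $P$ by $S^j\times S^j$. These subspaces increase, so $E_j=E_{j+1}$ for some $j\le\ell$. This $E_j$ then contains all translates of $P$ by $\langle S\rangle\times\langle S\rangle$, and by density one of these is nonzero at the identity. Hence $P$ is nonzero somewhere on $S^j\times S^j\subset S^\ell\times S^\ell$.
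\end{proof}

\subsection{Proof of Theorem \ref{arith}}

Implied constants now depend only on $r$. Choose $\sA$ as in (a) and put $\Lambda=\Gamma\cap\sA^1$. Apply Lemma \ref{escape} to
\[
S=\{\gamma\in\Gamma:d(x,\gamma x)\le L\},\qquad m=120\cdot(\nu^{4r})!.
\]
Since $g^2,h^2\in\Lambda$ and $|\sA/\nu\sA|=\nu^{4r}$, the resulting $a,b$ lie in $\sA^1(\nu)$ and are $60$th powers in $\Lambda$.

A word $\gamma$ of length $O(1)$ in $a^{\pm1},b^{\pm1}$ satisfies $|\tr\gamma|\le2e^{d(x,\gamma x)/2}\le e^{O(L)}$. At the real places of $F$ its trace lies in $[-2,2]$, because $A$ ramifies there. So \emph{all conjugates of the algebraic integers $\tr\gamma$ and $\tr\Ad\gamma$ have modulus at most $e^{O(L)}$}. We use this three times.

\subsubsection{The field}\label{field}

Since $F$ has only one complex place, its proper subfields are real. By (2), $\tr\Ad a$ generates $F$. So $D_F$ divides the discriminant of its minimal polynomial, and $D_F\le e^{O(L)}$.

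\subsubsection{The commutator}

By (1) the number $\tau=\tr[a,b]-2$ is nonzero, and $|N_{F/\QQ}(\tau)|\le e^{O(L)}$.

\subsubsection{The span of $\Ad\Lambda$}

Let $\sB$ be the $\QQ$-algebra generated by $\Ad a$ and $\Ad b$ in $\End_F(F\frg)\cong M_3(F)$. By (3) we have $F\sB=M_3(F)$. Hence $\sB$ has no nonzero nilpotent ideal, and its centre is a subfield $F_0$ of $F$. So $\sB$ is central simple over $F_0$, and the surjection $\sB\otimes_{F_0}F\to M_3(F)$ is an isomorphism. The trace on $\sB$ is therefore its reduced trace, which takes values in $F_0$. As $\tr\Ad a$ generates $F$, we get $F_0=F$ and $\sB=M_3(F)$.

The $\QQ$-spans of the words of length at most $j$ in $\Ad a,\Ad b$ increase strictly until they fill $\sB$. So $\sB$ has a $\QQ$-basis $\Ad\gamma_1,\ldots,\Ad\gamma_{9r}$, where the $\gamma_i$ are words of length at most $9r$ in $a,b$. Let $J$ be the index of its $\ZZ$-span in $\End_{\so_F}(\frg)$. The form $\tr_{F/\QQ}\tr(XY)$ is integral and nondegenerate on $\End_{\so_F}(\frg)$, so $J^2$ divides the nonzero integer
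\[
\det\big(\tr_{F/\QQ}\tr\Ad(\gamma_i\gamma_j)\big)_{i,j}.
\]
Hence $J\le e^{O(L)}$.

\subsubsection{Conclusion}

The hypotheses of Proposition \ref{level} hold with
\[
q=D_F\cdot|N_{F/\QQ}(\tau)|\cdot J\le e^{O(L)}.
\]
Since $\Gamma$ is a congruence lattice, $\Lambda$ contains a principal congruence subgroup of $\sA^1$, and so $\Lambda=\sA^1\cap U$. The proposition thus gives $\Lambda\supset\sA^1(N)$ with $N\le e^{O(L)}$, and $[\sA^1:\Lambda]\le N^{4r}$.

By Lemma \ref{modp} every finite place where $A$ ramifies divides $\tau$. As $\zeta_F(2)\le\zeta(2)^r$, formula (b) gives $\vol(\sA^1\bs\HH^3)\ll q^{3/2}$. Finally
\[
\vol M\le\vol(\Lambda\bs\HH^3)\ll N^{4r}q^{3/2}\le e^{O(L)},
\]
and the implied constant can be absorbed in the exponent because $L\ge1$.\qed

\subsection{Proof of Theorem \ref{main}}

By (c), $\Gamma$ is a congruence lattice in all cases. Let $c=c(r)$ be given by Theorem \ref{arith}, and put
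\[
L=\frac{\log\vol M}{2c},\qquad\delta=\frac1{48c},\qquad\text{so that}\quad e^{-L/24}=(\vol M)^{-\delta}.
\]
If $L<1$, the required inequality is trivial as soon as $C\ge e^{1/24}$. If $L\ge1$ then $\vol M>e^{cL}$, so by Theorem \ref{arith} no $\Gamma(x,L)$ is Zariski-dense. Theorem \ref{geom} then gives
\[
\vol M_{\le R}\le Ce^{R/2}(\vol M)^{1-\delta}.
\]
By (d) the covolumes of pairwise non-conjugate arithmetic lattices tend to infinity, and BS-convergence follows.\qed


\end{document}
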